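\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gr}{gr}
\newcommand*{\R}{\mathbb R}
\newcommand*{\Cinf}{\mathrm C^\infty}
\newcommand*{\Whit}{\mathcal E^\infty}
\newcommand*{\Flat}{\mathcal J^\infty}
\newcommand*{\Form}{\mathcal F}
\newcommand*{\Sch}{\mathcal S}
\newcommand*{\Jac}{\mathfrak F}
\newcommand*{\Ch}{\mathsf C}
\newcommand*{\hot}{\mathbin{\hat\otimes}}
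\newcommand*{\dd}{\mathrm d}
\newcommand*{\dq}{\mathbin{/\!\!/}}

\begin{document}

\title[Hochschild homology on singular spaces]{Hochschild homology of smooth functions\\ on singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all closed ideals $J\subseteq\Cinf(\R^n)$ for which the continuous Hochschild homology of $\Cinf(\R^n)/J$ consists of differential forms. This happens if and only if the Jacobian ideals are idempotent, if and only if Hochschild homology vanishes in one even and one odd degree. We also compute the continuous Hochschild homology of the smooth functions on any closed semialgebraic set, and of the invariant smooth functions on a representation of a compact Lie group, in terms of finitely generated algebras.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Connes~\cite{Connes}, the continuous Hochschild homology of the algebra of smooth functions on a manifold is the space of differential forms. This is the smooth counterpart of the Hochschild--Kostant--Rosenberg Theorem. Singular spaces in differential geometry are described by \emph{differentiable algebras}, that is, by quotients
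\[
A=\Cinf(\R^n)/J
\]
by closed ideals~$J$. Examples are the algebra $\Cinf(Y)$ of restrictions of smooth functions to a closed subset~$Y$ of a manifold, the algebra $\Whit(Y)$ of Whitney functions on~$Y$, and the algebra of invariant smooth functions on a representation of a compact Lie group. For which~$J$ does Connes' theorem hold, and what replaces it when it fails?

Brasselet and Pflaum~\cite{BP} extended Connes' theorem to $\Whit(Y)$ for sufficiently regular~$Y$, and Meyer~\cite{Meyer} did so for all~$Y$ with an excision theorem that needs no continuous linear sections. Meyer also computed the periodic cyclic homology of $\Cinf(Y)$. That computation uses invariance under nilpotent extensions, which Hochschild homology lacks. Kazhdan and Solleveld~\cite{KS} compared algebraic and continuous Hochschild homology for quotients of real analytic manifolds by finite groups. Pflaum~\cite{Pflaum} localised the Hochschild complex of $\Cinf(Y)$ under regularity assumptions, and he points out that its homology is in general not known.

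We answer the first question for \emph{all} closed ideals. Let $\Omega^k_A$ be the quotient of $\Omega^k(\R^n)$ by $J\Omega^k+\dd J\wedge\Omega^{k-1}$. Let $\Jac_c\subseteq A$ be the ideal generated by the $c\times c$ Jacobian minors of $c$-tuples in~$J$. No closures are taken in either definition. Theorem~\ref{the:criterion} says that the following are equivalent:
\begin{itemize}
\item antisymmetrisation is an isomorphism $\Omega^k_A\cong\HH_k(A)$ for all~$k$;
\item $\HH_k(A)=0$ for one even and one odd~$k$;
\item $\Jac_c^2=\Jac_c$ for all~$c$.
\end{itemize}
It also translates them into explicit inequalities of \L ojasiewicz type. For manifolds and for Whitney functions, each~$\Jac_c$ is locally $0$ or~$A$, so the theorems of Connes and Meyer are the simplest cases of this criterion.

For finitely generated algebras, the fact that two vanishing groups force smoothness is due to Avramov and Vigu\'e-Poirrier~\cite{AVP}, see also~\cite{BACH}. There smoothness can be checked one point at a time. This is false for differentiable algebras. Connes' theorem holds for $Y=\{0\}\cup\{1/m\mid m\ge1\}$. If we add the points $1/m+\mathrm e^{-m}$, then all completed local rings remain regular, but $\HH_k\bigl(\Cinf(Y)\bigr)\ne0$ for all odd~$k$.

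We answer the second question for all closed semialgebraic sets~$Y$, coherent or not (Theorem~\ref{the:semialgebraic}). Here $\HH_k\bigl(\Cinf(Y)\bigr)$ is Hausdorff and embeds into the product of the Hochschild homologies of the completed local rings, and we describe its image. It has a finite filtration with subquotients
\[
\Sch(S_i)\otimes_{P_i}\HH_k(B_i).
\]
The $S_i$ are the strata of a stratification, $\Sch(S_i)$ consists of the Whitney functions on~$S_i$ that are flat on its boundary, and $B_i$ is a quotient of an \'etale algebra~$P_i$ over the polynomial ring. For a representation~$V$ of a compact Lie group~$G$, the result is
\[
\HH_k\bigl(\Cinf(V)^G\bigr)\cong\Cinf(V)^G\otimes_{\R[V]^G}\HH_k\bigl(\R[V]^G\bigr).
\]
For finite groups, this formula is contained in~\cite{KS}.

The main difficulty is that the zero set of a general closed ideal has no useful stratification. We replace the ideals of functions that are flat on the skeleta by ideals of functions that are small compared to Jacobian minors. These ideals need not be closed, but they are flat and idempotent, which is enough for an excision argument. Conversely, if a Hochschild homology group vanishes, then the Open Mapping Theorem bounds the primitives of certain explicit cycles. Pairing them with approximate cocycles gives the inequalities.

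\section{Preparations: Hochschild complexes and Whitney functions}

Functions are real-valued; the complex case follows by complexification. We write $R=\Cinf(\R^n)$ and $\|f\|_k=\max_{|\alpha|\le k}\sup_{\R^n}|\partial^\alpha f|\in[0,\infty]$. For a closed subset $Y\subseteq\R^n$, let $\Flat(Y)\subseteq R$ be the ideal of functions that are flat on~$Y$, and let $E=\Whit(Y)=R/\Flat(Y)$. By Whitney's Extension Theorem, $E$ is the space of jets on~$Y$ that satisfy the Taylor remainder estimates, and these estimates define its topology.

Let $J\subseteq R$ be a closed ideal with zero set~$Y$, and let $A=R/J$. Let $\Form_x$ be the ring of formal power series at~$x$, let $J_x$ be the image of~$J$ in it, and let $A_x=\Form_x/J_x$. Whitney's Spectral Theorem says that $f\in J$ if and only if the Taylor series of~$f$ belongs to~$J_x$ for all $x\in Y$. Hence $A=E/\bar J$ with $\bar J=J/\Flat(Y)$. Both theorems of Whitney are proved in \cite[Chapters I and II]{Malgrange}.

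\subsection{Hochschild complexes}

We write $\hot$ for the complete projective tensor product. Tensor products written~$\otimes$ are algebraic, and so are products of ideals. Homology always means kernel modulo image. All our Fr\'echet spaces are nuclear. Thus $\hot$ preserves extensions \cite[Theorem 2.21]{Meyer}, and hence quasi-isomorphisms. Any element of $V\hot W$ has the form
\begin{equation}\label{eq:series}
\sum\lambda_i\,v_i\otimes w_i\qquad\text{with $\textstyle\sum|\lambda_i|<\infty$ and bounded sequences $(v_i)$, $(w_i)$.}
\end{equation}

Our dg algebras are graded commutative and live in non-negative degrees. For a Fr\'echet dg algebra~$D$ and a module~$M$, let $\Ch(D,M)$ be the total complex of $(M\hot D^{\hot k},b)$, and let $\Ch(D)=\Ch(D,D)$. The latter computes $\HH_*(D)$ if $D$ is H-unital, that is, if $(D^{\hot k},b')_{k\ge1}$ is exact. An extension of nuclear Fr\'echet algebras with H-unital kernel gives a long exact sequence in Hochschild homology \cite[Theorem 3.8]{Meyer}. We use the map
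\[
\pi(m\otimes a_1\otimes\dots\otimes a_k)=\tfrac1{k!}\,m\,\dd a_1\cdots\dd a_k,
\]
with the usual signs in the graded case.

\begin{lemma}\label{lem:HKR}
Let $\Lambda$ be a free graded commutative algebra on generators~$z$ of positive degree, finitely many in each degree. Let $N=\Lambda$ or $N=\R$, and let $M$ be a nuclear Fr\'echet $E$-module. Let $\Omega$ be the free graded commutative algebra on $\dd x_1,\dots,\dd x_n$ and the~$\dd z$, where $\dd$ raises degrees by one. Then
\[
\pi\colon\Ch(E\otimes\Lambda,M\otimes N)\to (M\otimes N\otimes\Omega,0)
\]
is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The shuffle map from $\Ch(E,M)\otimes\Ch(\Lambda,N)$ is a homotopy equivalence, and $\pi$ is multiplicative. So we may treat the two factors separately. For~$\Lambda$ we use the graded Hochschild--Kostant--Rosenberg Theorem (see \cite[\S5.4]{Loday}). The map $\Ch(R,M)\to\Ch(E,M)$ is a quasi-isomorphism by \cite[Theorem 3.6 and Corollary 5.4]{Meyer}. Finally, $\pi\colon\Ch(R)\to\Omega^*(\R^n)$ is a continuous $R$-linear homotopy equivalence \cite[Theorem 4.1]{Meyer}, and so it remains one with coefficients in~$M$.
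\end{proof}

If both sides carry internal differentials that are compatible with~$\pi$, then $\pi$ is still a quasi-isomorphism, as we see by filtering by the internal degree.

\subsection{Negligible Whitney functions}

For non-negative functions on~$Y$, we write $\varphi\lesssim\psi$ if $\varphi\le C\psi$ on each compact subset of~$Y$, with $C$ depending on the subset.

\begin{definition}
Let $w=(w_k)_{k\ge2}$ be a sequence of non-negative functions on~$\R^n$. A function $\varphi\ge0$ on~$Y$ is \emph{$w$-negligible} if $\varphi\lesssim w_k^N$ for all $k$ and~$N$. A subset $B\subseteq E$ is \emph{$w$-negligible} if it is bounded and $\sup_{f\in B}|\partial^\alpha f|$ is $w$-negligible for all~$\alpha$. Let $I(w)$ be the ideal of all $f\in E$ for which $\{f\}$ is $w$-negligible.

We call $w$ a \emph{weight} if the $w_k$ decrease with~$k$, are uniformly bounded and uniformly Lipschitz, and have the same zero set in~$Y$. A single function is viewed as a constant sequence.
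\end{definition}

\begin{example}\label{exa:weights}
Measure a covector by its largest coefficient and let
\[
w_{c,k}(x)=\sup\bigl\{|\dd g_1\wedge\dots\wedge\dd g_c|(x)\bigm| g_a\in J,\ \|g_a\|_k\le1\bigr\}.
\]
Then $w_c=(w_{c,k})_{k\ge2}$ is a weight. It vanishes at $x\in Y$ if and only if the covectors $\dd f(x)$ for $f\in J$ span a space of dimension less than~$c$. We have $w_{c+1,k}\le Cw_{c,k}$. We put $I_c=I(w_c)$, so that $I_0=E$ and $I_{n+1}=0$.
\end{example}

Let $\tau\ge0$ be locally Lipschitz on~$\R^n$. A smooth function on $\{\tau>0\}$ is \emph{tempered} if, on bounded sets, each of its derivatives is $O(\tau^{-N})$ for some~$N$.

\begin{lemma}\label{lem:multiplier}
If $h$ is tempered and $B\subseteq E$ is $\tau$-negligible, then $hB$ is a $\tau$-negligible subset of~$E$. Here jets are extended by zero where $\tau=0$.
\end{lemma}

\begin{proof}
All Taylor coefficients of~$hf$ are $\lesssim\tau^N$ for all~$N$, uniformly for $f\in B$. It remains to check the remainder estimates for $x,y$ in a compact subset of~$Y$. Lift $B$ to a bounded subset of~$R$ and let $\kappa>0$ be small. If $|x-y|<\kappa\tau(x)$, then $\tau\ge\tau(x)/2$ on the segment $[x,y]$, and Taylor's formula shows that all derivatives of~$f$ are $O(\tau(x)^N)$ there. So the derivatives of~$hf$ are uniformly bounded on the segment, which gives the estimates. Otherwise $\tau(x)$ and $\tau(y)$ are $O(|x-y|)$, and each term in the remainder is $O(|x-y|^N)$ for all~$N$.
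\end{proof}

The next lemma refines the classical factorisation of flat functions \cite[Lemme V.2.4]{Tougeron}. Such factorisations were used for excision by Wodzicki~\cite{Wodzicki}.

\begin{lemma}\label{lem:factor}
Let $w$ be a weight with zero set $Z\subseteq Y$, and let $B\subseteq E$ be $w$-negligible. There is $t\in I(w)$, positive on $Y\setminus Z$, with $\sup_{f\in B}|\partial^\alpha f|\lesssim t^N$ for all $\alpha$ and~$N$. Hence $B=tB'$ for a $w$-negligible subset~$B'$.

If $w=w_c$ with $1\le c\le n$, then we may take for~$t$ a finite sum of squares of $c\times c$ Jacobian minors of tuples $g\in J^c$ with $\|g_a\|_2<\infty$.
\end{lemma}

\begin{proof}
Dividing $w$ by a constant, we may assume that the $w_k$ are $1$-Lipschitz and at most~$1$. Let $\varphi_m=\max_{|\alpha|\le m}\sup_{f\in B}|\partial^\alpha f|$. Put $U_2=Y$ and
\[
U_k=\{x\in Y\mid\varphi_k(x)\le w_k(x)^k,\ \dist(x,Z)\le1/k\}\qquad\text{for }k\ge3.
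\]
These are closed neighbourhoods of~$Z$ in~$Y$. The function
\[
\rho=\inf_{k\ge2}\bigl(w_k+\dist(\cdot,U_k)\bigr)
\]
on~$Y$ is $2$-Lipschitz, has zero set~$Z$, and satisfies $\rho\le w_k$ on~$U_k$.

We claim that $\varphi_m\lesssim\rho^N$ for all $m$ and~$N$. Given $x\notin Z$, choose $k$ with $w_k(x)+\dist(x,U_k)\le2\rho(x)$. If $k\le m+N+2$, we use $\varphi_m\lesssim w_{m+N+2}^N$. Otherwise choose $y\in U_k$ with $|x-y|\le2\rho(x)$. Then $\varphi_{m+N}(y)\le w_k(y)^N\le(4\rho(x))^N$, and Taylor's formula at~$y$ gives the claim.

Fix a small $\kappa>0$. Whitney's covering argument provides points $x_\nu\in Y\setminus Z$ with the following properties, where $\rho_\nu=\rho(x_\nu)$. The balls~$O_\nu$ of radius $\kappa\rho_\nu$ around~$x_\nu$ cover $Y\setminus Z$. The doubled balls accumulate only at~$Z$, and they fall into finitely many families of disjoint balls. Choose $\chi_\nu$ supported in the doubled ball, equal to~$1$ on~$O_\nu$, and with $|\partial^\alpha\chi_\nu|\le C_\alpha\rho_\nu^{-|\alpha|}$.

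Let $k_\nu$ be the largest $k\ge3$ such that $x_\nu\in U_k$ and $\varphi_k\le\rho_\nu^{k^2}$ on $O_\nu\cap Y$. Put $k_\nu=2$ if there is none. By the claim, $k_\nu\to\infty$ along the~$x_\nu$ in any bounded set. On the doubled ball we have $w_k\ge\rho_\nu/2$ for $k\le k_\nu$. Given functions~$u_\nu$ with $\|u_\nu\|_{k_\nu}\le1$, consider the sum
\begin{equation}\label{eq:glue}
G=\sum\rho_\nu^{k_\nu}\chi_\nu u_\nu
\end{equation}
over one of the families. On the $\nu$th doubled ball, $|\partial^\alpha G|\le C_\alpha\rho_\nu^{k_\nu-|\alpha|}$ for $|\alpha|\le k_\nu$. Hence $G$ is smooth and flat on~$Z$, its jet belongs to $I(w)$, and $\|G\|_2<\infty$.

For a general weight, take $u_\nu=1$ and let $t$ be the sum of the functions~$G$ for all families. Then $t\ge\rho_\nu^{k_\nu}$ on~$O_\nu$. For $w=w_c$, choose $c$-tuples~$u_\nu$ in~$J$ with entries of $k_\nu$-norm at most~$1$ and with a Jacobian minor of size at least $\rho_\nu/2$ at~$x_\nu$. This minor has size at least $\rho_\nu/4$ on~$O_\nu$ if $\kappa$ is small. Then \eqref{eq:glue} gives finitely many tuples in~$J$. Let $t$ be the sum of the squares of their maximal minors, so that $t\ge(\rho_\nu^{ck_\nu+1}/4)^2$ on~$O_\nu$. In both cases, the definition of~$k_\nu$ gives $\varphi_m\lesssim t^N$. Finally, Lemma~\ref{lem:multiplier} applies to $h=1/t$.
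\end{proof}

\begin{corollary}\label{cor:flat}
For any weight~$w$, the ideal $I(w)$ is idempotent and flat as an $E$-module, and $I(w)\otimes_EA\to A$ is injective. For $0\le c\le n$, the ideal~$I_c$ is contained in the sum of the ideals $I(|\Delta|)$, where $\Delta$ runs through the $c\times c$ Jacobian minors of tuples $g\in J^c$ with $\|g_a\|_2<\infty$.
\end{corollary}

\begin{proof}
Finitely many $f_i\in I(w)$ factor as $f_i=f_i't$ with $f_i',t\in I(w)$. So $I(w)$ is idempotent. A relation $\sum a_if_i=0$ implies $\sum a_if_i'=0$, because the Taylor series of~$t$ is invertible off~$Z$ and those of the~$f_i'$ vanish on~$Z$. This is the equational criterion for flatness.

For the same reason, each element of $I(w)\otimes_EH$ is an elementary tensor, for any module~$H$. Let $f\in I(w)$ and $a\in E$ with $fa\in\bar J$, and factor $f=f't$. Then $f'a\in\bar J$ by the Spectral Theorem, so that $f\otimes a=t\otimes f'a=0$ in $I(w)\otimes_EA$.

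The last assertion is trivial for $c=0$, where $\Delta=1$. For $c\ge1$ and $f\in I_c$, choose $t=\sum_{s=1}^r\Delta_s^2$ as in Lemma~\ref{lem:factor}. Let $(\psi_s)$ be a smooth partition of unity near the standard simplex in~$\R^r$, with $\psi_s$ supported where the $s$th coordinate exceeds $1/(2r)$. By Lemma~\ref{lem:multiplier}, $f\cdot\psi_s(\Delta_1^2/t,\dots,\Delta_r^2/t)\in I(|\Delta_s|)$. These elements add up to~$f$.
\end{proof}

\subsection{Taylor expansion along equations}\label{sec:Taylor}

Let $\tau\ge0$ be bounded and Lipschitz, and let $T=I(\tau)$. Let $g_1,\dots,g_c$ be tempered functions that vanish on $Y\cap\{\tau>0\}$. Assume that
\[
\Delta=\det(\partial_ig_a)_{i,a\le c}
\]
has a tempered inverse. Then $(g_1,\dots,g_c,x_{c+1},\dots,x_n)$ are local coordinates on $\{\tau>0\}$. Let $D_1,\dots,D_n$ be the coordinate vector fields. They commute, and they act on~$T$ by Lemma~\ref{lem:multiplier}. For $a\le c$ and $f\in T$, let
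\[
\Pi_af=\sum_{j\ge0}\frac{(-g_a)^j}{j!}D_a^jf,\qquad
h_af=\sum_{j\ge1}\frac{(-g_a)^{j-1}}{j!}D_a^jf,\qquad \Pi=\Pi_1\cdots\Pi_c.
\]
Since $g_a$ vanishes on~$Y$, only finitely many terms contribute to the jet of any given order on~$Y$. So these series converge in~$E$, and they define operators on~$T$ that preserve $\tau$-negligible subsets. The same formulas define operators on~$\Form_x$ for $x\in Y$ with $\tau(x)>0$. The Leibniz rule gives
\[
f=\Pi_af+g_ah_af,\qquad h_a(g_af)=f,\qquad\Pi_a(g_af)=0,\qquad D_a\Pi_af=0.
\]
Moreover, $\Pi_a$ and~$h_a$ commute with $g_b$ and~$D_b$ for $b\ne a$. Treating one variable after another, we obtain two consequences.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} The Koszul complex of $g_1,\dots,g_c$ on~$T$ has a homotopy, built from the $h_a$ and~$\Pi_a$, between the identity and the map that is~$\Pi$ in degree~$0$ and zero elsewhere. In particular, $f-\Pi f\in\sum g_aT$.
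\item\label{T2} The map $(f_\gamma)\mapsto\sum g^\gamma f_\gamma$ is a bijection $\prod_{\gamma\in\mathbb N^c}\Pi T\to T$. Its inverse is given by $f_\gamma=\Pi D^\gamma f/\gamma!$.
\end{enumerate}
If $u\in T$, then multiplication by~$u$ maps bounded subsets of~$E$ to $\tau$-negligible ones. Hence each of our operators, preceded by multiplication by~$u$, is a continuous operator on~$E$ and acts on $E\hot V$ for all~$V$.

\section{A Jacobian criterion}

\subsection{Forms, Jacobian ideals, and inequalities}

Let $F^k=A\otimes\bigwedge^k(\dd x_1,\dots,\dd x_n)$, and let $\Omega^k_A=F^k/(\dd J\wedge F^{k-1})$. Antisymmetrisation identifies $F^k$ with the homology of $\Ch(R,A)$. The resulting map $F^k\to\HH_k(A)$ factors through~$\Omega_A^k$. In the other direction, $\pi$ descends to a chain map $\Ch(A)\to(\Omega_A^*,0)$. This follows from~\eqref{eq:series}, because $J$ is closed and $a\,\dd f=\dd(af)$ in~$F^1$ for $f\in J$. Thus $\Omega^k_A$ is a direct summand of $\HH_k(A)$, and we must decide when it is everything.

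The ideals $\Jac_c\subseteq A$ generated by the coefficients of $\dd g_1\wedge\dots\wedge\dd g_c$ for $g_a\in J$ are the Fitting ideals of~$\Omega^1_A$. Up to numbering, they do not depend on the presentation of~$A$.

For $g\in J^c$, we use the notation of Section~\ref{sec:Taylor} with $\tau=|\Delta|$. All statements about~$\Delta$ are meant for every ordering of the coordinates. The vector fields $\Delta D_i$ are smooth on~$\R^n$. For $a\le c$, the function $\Delta D_af$ is the minor~$\Delta$ with $g_a$ replaced by~$f$. For $i>c$, we have
\[
\Delta D_if=\frac{\partial(g_1,\dots,g_c,f)}{\partial(x_1,\dots,x_c,x_i)}.
\]
A multi-index~$\beta$ is \emph{tangential} if $D^\beta$ involves only $D_{c+1},\dots,D_n$. These operators differentiate along the manifold $\{g=0,\ \Delta\ne0\}$.

\begin{definition}
The ideal~$J$ is \emph{uniformly smooth} if, for all $0\le c<n$, $g\in J^c$, $f\in J$ and tangential~$\beta$, there is~$M$ such that
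\[
|\Delta^MD^\beta f|\lesssim w_{c+1,k}^N\qquad\text{for all $k$ and $N$.}
\]
The left-hand side is taken to be zero where $\Delta=0$.
\end{definition}

If the covectors $\dd f(x)$ span a space of dimension exactly~$c$ and $\Delta(x)\ne0$, then these inequalities at~$x$ say that $g$ generates~$J_x$. So all $A_x$ are regular if $J$ is uniformly smooth.

\begin{lemma}\label{lem:idem_to_smooth}
If all $\Jac_c$ are idempotent, then $J$ is uniformly smooth.
\end{lemma}

\begin{proof}
Let $\Jac\subseteq R$ be the preimage of $\Jac_{c+1}$, so that $\Jac=\Jac^N+J$ for all~$N$. Each element of~$\Jac$ is $\lesssim w_{c+1,k}$ in absolute value, and hence is $w_{c+1}$-negligible. For $i>c$, the derivation $\Delta D_i$ maps both $J$ and~$\Jac^2$ into~$\Jac$, so it preserves~$\Jac$. By induction, $\Delta^{2|\beta|}D^\beta f\in\Jac$.
\end{proof}

\subsection{From the inequalities to differential forms}

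In this subsection, $J$ is uniformly smooth. Fix $0\le c\le n$ and $g\in J^c$ with $\|g_a\|_2<\infty$, and let
\[
T=I(|\Delta|),\qquad I=I_{c+1}.
\]
The next lemma says that $g$ generates~$\bar J$ if we disregard both multiples of~$I$ and elements killed by~$T$.

\begin{lemma}\label{lem:generate}
Let $u\in T$ and let $(f_i)$ be a bounded sequence in~$\bar J$. There are $t\in I$ and a bounded sequence $(f_i')$ in~$\bar J$ with $\Pi(uf_i)=tf_i'$.
\end{lemma}

\begin{proof}
Let $f\in\bar J$. The jet of $\Pi(uf)$ vanishes where $\Delta=0$. Elsewhere, $\partial^\alpha$ is a combination of the~$D^\beta$ with coefficients in~$R$. We have $D^\beta\Pi=0$ unless $\beta$ is tangential, and in that case $D^\beta\Pi(uf)$ and $D^\beta(uf)$ have the same values on~$Y$. The derivatives of~$u$ absorb all negative powers of~$\Delta$. Hence $\Pi(uf)\in I$ by uniform smoothness; for $c=n$ we only use that $f$ vanishes on~$Y$.

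Apply the Uniform Boundedness Principle to the functionals
\[
f\mapsto\partial^\alpha\Pi(uf)(x)/w_{c+1,k}(x)^N
\]
on~$\bar J$, for $x$ in a compact set and $w_{c+1,k}(x)\ne0$. It shows that $\{\Pi(uf_i)\}$ is $w_{c+1}$-negligible. This set lies in~$\bar J$ by~\ref{T1}. Lemma~\ref{lem:factor} provides $t$ and~$f_i'$, and $f_i'\in\bar J$ by the Spectral Theorem.
\end{proof}

For a complex~$C$ of $E$-modules, let $C\dq I$ be the mapping cone of $I\otimes_EC\to C$. We call~$C$ \emph{small} if $T$ annihilates the homology of $C\dq I$. Since $I$ is flat and $T$ is idempotent, $C$ is small if and only if $T$ annihilates the kernel and cokernel of $I\otimes_EH\to H$ for each homology module~$H$ of~$C$. Extensions of small complexes are small. This way of working modulo an idempotent ideal is borrowed from almost ring theory~\cite{GR}.

Let $K=E\otimes\bigwedge(\varepsilon_1,\dots,\varepsilon_c)$ be the Koszul dg algebra with differential $\varepsilon_a\mapsto g_a$. Let $Q$ be the kernel of the projection $K\to A$.

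\begin{lemma}\label{lem:small}
The complex $Q\hot V$ is small for each nuclear Fr\'echet space~$V$.
\end{lemma}

\begin{proof}
By \ref{T1}, $T$ annihilates the homology in positive degrees. It remains to treat
\[
H=(\bar J\hot V)\Bigm/\sum g_a(E\hot V).
\]
For $u\in T$ and $m\in\bar J\hot V$, the elements $um$ and $\Pi(um)$ have the same class in~$H$. By \eqref{eq:series} and Lemma~\ref{lem:generate}, this class belongs to~$IH$. So $T$ annihilates $H/IH$.

An element of the kernel of $I\otimes_EH\to H$ has the form $f\otimes m$ with $fm\in\sum g_a(E\hot V)$. Factor $f=f't$ as in Lemma~\ref{lem:factor}. We claim that $\Pi(uf'm)=0$. Since functionals on~$V$ separate the points of $E\hot V$, we may assume $V=\R$ to check this. At each $x\in Y$, either the Taylor series of~$t$ is invertible or that of~$f'$ vanishes. In both cases, the Taylor series of $f'm$ belongs to $\sum g_a\Form_x$. The operator~$\Pi$ kills this ideal if $\Delta(x)\ne0$, and all elements of~$T$ are flat at~$x$ if $\Delta(x)=0$. This proves the claim. Hence $uf'm=0$ in~$H$, and $uf\otimes m=t\otimes uf'm=0$.
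\end{proof}

\begin{lemma}\label{lem:excision}
The kernel of $\Ch(K,A)\to\Ch(A)$ is small, where $E$ acts on the coefficients.
\end{lemma}

\begin{proof}
We use the filtration of Guccione and Guccione~\cite{GG}, as in \cite[Theorem 3.6]{Meyer}. Let $C^{(p)}$ be the quotient of $\Ch(K,A)$ in which the first $p$ tensor factors~$K$ are replaced by~$A$. It agrees with $\Ch(A)$ in degrees at most~$p$. So it suffices to treat the kernel of $C^{(p)}\to C^{(p+1)}$. Up to a shift, this is the tensor product of $A^{\hot p}$ with the two-sided bar complex
\[
(Q\hot K^{\hot k}\hot A)_{k\ge0}.
\]
The actions of $e\in E$ on the two ends of the bar complex are homotopic, by the signed sum of all insertions of~$e$. Smallness depends only on the homology modules, so we may let $E$ act on~$Q$. Now filter by the total degree minus the degree in~$Q$. This filtration is finite in each degree, and its subquotients are shifts of complexes $Q\hot V$. These are small by Lemma~\ref{lem:small}.
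\end{proof}

\begin{proposition}\label{pro:sufficient}
If $J$ is uniformly smooth, then $\Omega_A^k\cong\HH_k(A)$ for all~$k$, and all $\Jac_c$ are idempotent.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:HKR}, $\Ch(K,A)$ is $E$-linearly quasi-isomorphic to
\[
F^*\otimes\Sym(\dd\varepsilon_1,\dots,\dd\varepsilon_c)\qquad\text{with differential }\dd\varepsilon_a\mapsto\pm\dd g_a.
\]
Since $I\otimes_EA\to A$ is injective, applying $\dq I$ amounts to replacing $F^*$ by $F^*/IF^*$. After inverting~$\Delta$, the $\dd g_a$ are part of a basis, and the complex becomes exact in positive $\Sym$-degrees. Elements that are killed by a power of~$\Delta$ are killed by $T=\Delta T$. Hence $T$ annihilates the cokernel of $F^k\to\mathrm H_k(\Ch(K,A)\dq I)$. By Lemma~\ref{lem:excision}, it also annihilates the cokernel of $F^k\to\mathrm H_k(\Ch(A)\dq I)$. This map takes values in the submodule $\HH_k(A)/I\HH_k(A)$.

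Let $X$ be the cokernel of $F^k\to\HH_k(A)$. We have shown $TX\subseteq I_{c+1}X$. Letting $g$ and the order of the coordinates vary, we get $I_cX\subseteq I_{c+1}X$ from Corollary~\ref{cor:flat}. Thus
\[
X=I_0X\subseteq I_1X\subseteq\dots\subseteq I_{n+1}X=0.
\]

Now let $c<r\le n$, $f_1,\dots,f_r\in\bar J$ and $u_1,\dots,u_r\in T$. By \ref{T1} and Lemma~\ref{lem:generate}, there are $t\in I_{c+1}$ and $f'_i\in\bar J$ with $u_i\,\dd f_i\in t\,\dd f_i'+\sum_aA\,\dd g_a$ in~$F^1$. Take the exterior product over~$i$. The terms without~$t$ vanish because $c<r$. Hence $T\Jac_r\subseteq I_{c+1}\Jac_r$, and as above we get $\Jac_r=I_r\Jac_r$. Lemma~\ref{lem:factor} shows that $I_rA\subseteq\Jac_r$. So $\Jac_r$ is idempotent.
\end{proof}

\subsection{From vanishing homology to the inequalities}

Fix a compact subset $L\subseteq Y$. Let $|f|_l$ be the $\mathrm C^l$-norm on the ball of radius~$l$. These seminorms define the topology of~$R$, and $|f|_l\le\|f\|_l$. If $l$ is large, then a cutoff function gives
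\begin{equation}\label{eq:minor}
|\dd f_1\wedge\dots\wedge\dd f_c|(x)\le C_l\,w_{c,l}(x)\,|f_1|_l\cdots|f_c|_l\qquad\text{for }x\in L,\ f_a\in J.
\end{equation}
The cycles in the following proof are products of a top form with a power of a degree~$2$ element. They are modelled on the algebraic case \cite{AVP,BACH}.

\begin{lemma}\label{lem:estimate}
Let $0\le c<n$ and $j\ge1$, and assume $\HH_{n-c+2j}(A)=0$. For each large~$l$ there are $q\ge l$ and~$C$ with the following property. Let $g_1,\dots,g_c,f\in J$ have $|\cdot|_q$-seminorm at most~$1$. Let $x\in L$ with $\Delta(x)\ne0$, let $\beta$ be tangential, and put $\lambda(h)=D^\beta h(x)$. Assume
\[
|\lambda(h)|\le\mu|h|_l,\qquad|\lambda(ah)-a(x)\lambda(h)|\le\eta|a|_l|h|_l\qquad\text{for all }a\in R,\ h\in J.
\]
Then
\[
|\Delta(x)|^{n-c}\,|\lambda(\Delta f)|^j\le C\mu^{j-1}\bigl(\eta+\mu\,w_{c+1,l}(x)\bigr).
\]
\end{lemma}

\begin{proof}
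Let $m=n-c+2j$. Consider the dg algebra $\tilde A=R\oplus J\varepsilon$, where $\varepsilon$ has degree~$1$ and the differential is $h\varepsilon\mapsto h$. It is quasi-isomorphic to~$A$, so $\Ch(\tilde A,A)$ is exact in degree~$m$. This complex is a graded commutative dg algebra for the shuffle product~$\times$.

We first construct a cycle. The element
\[
\nu=\Delta f-\sum_{a\le c}(\Delta D_af)\,g_a\in J
\]
satisfies $\dd\nu=\sum_{i>c}(\Delta D_if)\,\dd x_i$ in~$F^1$. We have $\lambda(\nu)=\lambda(\Delta f)$ because $D^\beta$ commutes with the~$g_a$ and $g_a(x)=0$. The homotopy in \cite[Theorem 4.1]{Meyer} provides a chain $s(\nu)\in A\hot R\hot R$, continuous and linear in~$\nu$, with boundary $1\otimes\nu-\sum_i\partial_i\nu\otimes x_i$. For the appropriate sign, the boundary of $v=\pm1\otimes\nu\varepsilon-s(\nu)$ is therefore $\sum_{i>c}\Delta D_if\otimes x_i$. The $1\otimes x_i$ are cycles of square zero. Hence
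\[
z=(1\otimes x_{c+1})\times\dots\times(1\otimes x_n)\times v^{\times j}
\]
is a cycle of degree~$m$. It is a continuous homogeneous polynomial in $(g,f)$. By the Open Mapping Theorem, there are $q\ge l$ and~$C$ such that, if $|g_a|_q,|f|_q\le1$, then $z$ is the boundary of a chain~$y$ whose projective tensor seminorm built from $|\cdot|_l$ is at most~$C$.

Next we construct an approximate cocycle. Evaluating the coefficient at~$x$, we view continuous multilinear functionals on~$\tilde A$ as cochains. Their coboundary is a derivation for the cup product. For $i>c$, let $\theta_i(a)=(\Delta D_ia)(x)$ for $a\in R$. This cochain of degree~$1$ is a point derivation. So its coboundary is the functional $h\varepsilon\mapsto\pm(\Delta D_ih)(x)$, which has norm $O(w_{c+1,l}(x))$ by~\eqref{eq:minor}. View $\lambda$ as a functional on~$J\varepsilon$, that is, as a cochain of degree~$2$. Its coboundary sends $a\otimes h\varepsilon$ and $h\varepsilon\otimes a$ to $\pm(\lambda(ah)-a(x)\lambda(h))$ and has no other components. Hence the coboundary of
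\[
\varphi=\theta_{c+1}\cup\dots\cup\theta_n\cup\lambda^{\cup j}
\]
has norm $O\bigl(\mu^{j-1}\eta+\mu^jw_{c+1,l}(x)\bigr)$. Evaluating it on~$y$ gives the same bound for $\varphi(z)$.

Only terms with $j$ factors in~$J\varepsilon$ contribute to $\varphi(z)$, so $s(\nu)$ drops out. Since $\theta_i(x_{i'})=\Delta(x)\delta_{ii'}$ for $i,i'>c$, we get $\varphi(z)=\pm j!\,\Delta(x)^{n-c}\lambda(\nu)^j$.
\end{proof}

\begin{proposition}\label{pro:necessary}
If $\HH_m(A)=0$ for one even and one odd $m\ge0$, then $J$ is uniformly smooth.
\end{proposition}

\begin{proof}
By induction on~$c$, we prove the inequalities for $g\in J^c$ together with the statement $(\mathrm L_{c+1})$, where $(\mathrm L_c)$ is:
\[
\text{for all $k$ and $N$ there are $l$ and $C$ with $w_{c,l}\le Cw_{c,k}^N$ on $L$.}
\]
The statement $(\mathrm L_0)$ is trivial. Assume $(\mathrm L_c)$, and choose $m\equiv n-c\bmod2$ with $\HH_m(A)=0$. If $m\le n-c$, then $\Omega_A^m=0$ and hence $\Omega_A^{n-c}=0$. Then the $w_{c+1,k}$ have no zeros on~$Y$, and there is nothing to prove. So let $m=n-c+2j$ with $j\ge1$.

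\emph{First derivatives.} Given a large~$l$, choose $q$ as in Lemma~\ref{lem:estimate} for all orderings of the coordinates. Let $x\in L$ with $w_{c+1,l}(x)\ne0$. Choose $g$ and an ordering with $\|g_a\|_q\le1$ and $|\Delta(x)|\ge w_{c,q}(x)/2$. Let $\sigma$ be the supremum of $|\Delta D_if(x)|$ for $i>c$ and $f\in J$ with $\|f\|_q\le1$.

We claim that $w_{c+1,q}(x)=O(\sigma)$. For $f$ as above, we have at~$x$
\[
\dd f=\sum_{a\le c}D_af\,\dd g_a+\sum_{i>c}D_if\,\dd x_i,\qquad|D_af|\le2,\quad|D_if|\le2\sigma/w_{c,q}(x).
\]
Substitute this into one factor of $\dd f_0\wedge\dots\wedge\dd f_c$. The terms with~$\dd x_i$ are $O(\sigma)$ because the product of the other $c$ factors is at most $w_{c,q}(x)$. In the remaining terms, substitute into the next factor, and continue. What is left at the end vanishes, being a product of $c+1$ of the~$\dd g_a$. This proves the claim.

Lemma~\ref{lem:estimate} applies to $D^\beta=D_i$ with $\eta=0$ and $\mu=C_lw_{c+1,l}(x)/|\Delta(x)|$. With $e=n-c+j$, it gives
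\[
w_{c,q}^{e}\,w_{c+1,q}^j\le Cw_{c+1,l}^{j+1}\qquad\text{on }L.
\]
Where $w_{c,q}^{2e}\ge w_{c+1,l}$, this implies $w_{c+1,q}\le Cw_{c+1,l}^{1+1/(2j)}$. By $(\mathrm L_c)$, there is $l'\ge q$ with $w_{c,l'}\le Cw_{c,q}^{4e}$. So at the other points of~$L$ we have $w_{c+1,l'}\le Cw_{c+1,l}^2$. Thus $w_{c+1,l'}\le Cw_{c+1,l}^{1+1/(2j)}$ on all of~$L$. The exponent does not depend on~$l$, so iteration gives $(\mathrm L_{c+1})$.

\emph{Higher derivatives.} Now fix any $g\in J^c$. We show by induction on~$r$ that there is~$M$, independent of~$L$, such that for all $k$ and~$N$ there are $l$ and~$C$ with
\[
|D^\beta f|\le C|\Delta|^{-M}w_{c+1,k}^N\,|f|_l\qquad\text{on }L\cap\{\Delta\ne0\}
\]
for all $f\in J$ and tangential~$\beta$ with $|\beta|\le r$. For $r=0$ the left-hand side vanishes. Assume the claim for $r-1$, and let $|\beta|=r$. By the Leibniz rule and $(\mathrm L_{c+1})$, the assumptions of Lemma~\ref{lem:estimate} hold for large~$l$ with
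\[
\mu=C|\Delta(x)|^{-M'},\qquad\eta=C|\Delta(x)|^{-M'}w_{c+1,k}(x)^N,\qquad w_{c+1,l}\le Cw_{c+1,k}^N.
\]
Here $M'$ does not depend on $k$, $N$ or~$L$. Rescaling $g$ to achieve $|g_a|_q\le1$ only changes constants. For $|f|_q\le1$, the lemma bounds $|\lambda(\Delta f)|$ by a constant times a fixed power of $|\Delta(x)|^{-1}$ times $w_{c+1,k}(x)^{N/j}$. Moreover, $|\lambda(\Delta f)-\Delta(x)\lambda(f)|\le C\eta$. Since $N$ is arbitrary, the claim for~$r$ follows.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{the:criterion}
Let $J\subseteq\Cinf(\R^n)$ be any closed ideal and let $A=\Cinf(\R^n)/J$. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item antisymmetrisation is an isomorphism $\Omega_A^k\to\HH_k(A)$ for all~$k$;
\item $\HH_k(A)=0$ for all $k>n$;
\item $\HH_k(A)=0$ for one even and one odd $k\ge0$;
\item the Jacobian ideals $\Jac_1,\dots,\Jac_n$ are idempotent;
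\item $J$ is uniformly smooth.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are trivial, and (iii)$\Rightarrow$(v) is Proposition~\ref{pro:necessary}. Proposition~\ref{pro:sufficient} shows that (v) implies (i) and~(iv). Lemma~\ref{lem:idem_to_smooth} gives (iv)$\Rightarrow$(v).
\end{proof}

\begin{corollary}
Under these conditions, the continuous cyclic homology of~$A$ is
\[
\HC_k(A)\cong\Omega_A^k/\dd\Omega_A^{k-1}\oplus\bigoplus_{j\ge1}\mathrm H^{k-2j}(\Omega_A^*,\dd).
\]
\end{corollary}

\begin{proof}
The map~$\pi$ is a quasi-isomorphism of mixed complexes from $(\Ch(A),b,B)$ to $(\Omega^*_A,0,\dd)$, compare \cite[\S2.3]{Loday}.
\end{proof}

\begin{example}\label{exa:sequences}
Let $Y=\{0\}\cup\{1/m\mid m\ge1\}\subseteq\R$ and let $J$ be its vanishing ideal. Any $f\in J$ is flat at~$0$, and $w_{1,k}(1/m)\ge c_km^{-2k}$ with $c_k>0$. So $J$ is uniformly smooth, and $\HH_k\bigl(\Cinf(Y)\bigr)=0$ for $k\ge2$.

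Now add the points $1/m+\mathrm e^{-m}$ to~$Y$. Rolle's Theorem gives $w_{1,2}(1/m)\le\mathrm e^{-m}$. For a cutoff function~$\chi$ with small support and $\chi=1$ near~$0$, the sum
\[
f(x)=\sum_{m\gg0}\mathrm e^{-\sqrt m}\,\chi\bigl(m^2(x-\tfrac1m)\bigr)\,(x-\tfrac1m)\,(x-\tfrac1m-\mathrm e^{-m})
\]
is smooth and vanishes on~$Y$, and $f''(1/m)=2\mathrm e^{-\sqrt m}$. So the inequalities fail for $c=0$. Their proof uses only the vanishing group of odd degree. Hence $\HH_k\bigl(\Cinf(Y)\bigr)\ne0$ for every odd~$k$, although each~$A_x$ is $\R$ or $\R[\![x]\!]$.
\end{example}

\section{Hochschild homology for semialgebraic sets}

We use~\cite{BCR} for semialgebraic geometry. A \emph{chart} $(U,P)$ consists of an open semialgebraic set $U\subseteq\R^n$, an \'etale $\R[x_1,\dots,x_n]$-algebra~$P$, and a homomorphism of $\R[x_1,\dots,x_n]$-algebras from~$P$ to the Nash functions on~$U$. For $x\in U$, Taylor expansion identifies $\Form_x$ with a completion of~$P$, so it is flat over~$P$.

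For a semialgebraic set~$S$ that is closed in~$U$, let
\[
\Sch(S)=\Flat(\R^n\setminus U)\bigm/\Flat\bigl((\R^n\setminus U)\cup S\bigr)\subseteq\prod_{x\in S}\Form_x.
\]
This does not depend on~$U$, because closed semialgebraic sets are regularly situated, so that compatible Whitney functions on them can be glued \cite[Theorem I.5.5]{Malgrange}. A closed semialgebraic subset $S'\subseteq S$ gives an extension
\begin{equation}\label{eq:strata}
\Sch(S\setminus S')\rightarrowtail\Sch(S)\twoheadrightarrow\Sch(S').
\end{equation}
The space $\Sch(S)$ is the ideal $I(\tau)$ in $\Whit\bigl((\R^n\setminus U)\cup S\bigr)$ for the function $\tau=\min\{1,\dist(\cdot,\R^n\setminus U)\}$, and its bounded subsets are $\tau$-negligible. Nash functions on~$U$ are tempered by \L ojasiewicz's inequality. So $\Sch(S)$ is a $P$-module.

\subsection{Flatness and Nash equations}

The lemmas in this subsection are variants of Malgrange's flatness theorem \cite[Chapter VI]{Malgrange} and of the semicoherence theorems of Merrien \cite{Merrien1,Merrien2}, see also~\cite{BM}. We prove them in the form that we need.

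\begin{lemma}\label{lem:Malgrange}
The $P$-module $\Sch(S)$ is flat. For each finitely generated $P$-module~$N$, the map $\Sch(S)\otimes_PN\to\prod_{x\in S}\Form_x\otimes_PN$ is injective.
\end{lemma}

\begin{proof}
Since $\prod\Form_x$ is flat, it suffices to show $\Tor_1^P(M,N)=0$ for the quotient $M=\bigl(\prod_{x\in S}\Form_x\bigr)/\Sch(S)$. We use Noetherian induction on the Zariski closure of~$S$ in $\Spec P$. Let $\mathfrak p$ be its ideal. By~\eqref{eq:strata} and induction, we may remove the zeros of any $h\in P\setminus\mathfrak p$ and replace $P$ by $P[1/h]$. By generic smoothness and generic freeness, we may therefore assume that $\mathfrak p=(g_1,\dots,g_c)$ with $\Delta$ invertible, and that $\gr_{\mathfrak p}N$ is flat over $P/\mathfrak p$.

The expansion~\ref{T2} holds both in $\Sch(S)$ and in $\prod\Form_x$, and hence in~$M$. So $M$ is $\mathfrak p$-adically complete, and $\gr M=M/\mathfrak pM\otimes_{P/\mathfrak p}\gr P$. Resolving the Rees module of~$N$, we get a resolution $N_\bullet\to N$ by finitely generated free modules with shifted $\mathfrak p$-adic filtrations such that $\gr N_\bullet$ resolves $\gr N$. All these graded modules are flat over $P/\mathfrak p$. Hence $\gr(M\otimes_PN_\bullet)=M/\mathfrak pM\otimes_{P/\mathfrak p}\gr N_\bullet$ is exact in positive degrees. By completeness, so is $M\otimes_PN_\bullet$.
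\end{proof}

\begin{lemma}\label{lem:arcs}
Let $B$ be a normal domain of dimension~$d$, finitely generated over~$\R$. Let $Y'$ be a semialgebraic set of real points of $\Spec B$ with local dimension~$d$ at $z\in Y'$. If $f\in\hat B_z$ vanishes along all analytic arcs $[0,\epsilon)\to Y'$ that start at~$z$, then $f=0$.
\end{lemma}

\begin{proof}
Choose a Noether normalisation $u=(u_1,\dots,u_d)$ with $u(z)=0$. The completion~$\hat B_z$ is a domain by Zariski's theorem on analytic normality, and it is finite over $\R[\![u]\!]$. If $f\ne0$, then $f$ divides some non-zero $h\in\R[\![u]\!]$.

Let $W$ be a compact semialgebraic neighbourhood of~$z$ that contains no other zero of~$u$. The interior of $u(Y'\cap W)$ has~$0$ in its closure. By curve selection, it contains the image of $(0,\epsilon)$ under a Nash arc~$\gamma$ with $\gamma(0)=0$. By \L ojasiewicz's inequality, there is $r\ge1$ such that it also contains $\gamma(s)+s^rv$ for each $v\in\R^d$ and small $s>0$. These arcs lift to semialgebraic arcs in $Y'\cap W$. The lifts start at~$z$ and become analytic when $s$ is replaced by a power of~$s$. Hence $h(\gamma(s)+s^rv)=0$ in $\R[\![s]\!]$ for all~$v$. Differentiating in~$v$ shows that all derivatives of~$h$ vanish along~$\gamma$, and hence at~$0$. So $h=0$, a contradiction.
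\end{proof}

From now on, $Y\subseteq\R^n$ is closed and semialgebraic, $J$ is its vanishing ideal, and $A=\Cinf(Y)$. A \emph{Nash model} is a chart $(U,P)$ with a quotient $B=P/\mathfrak b$ such that $\mathfrak b$ vanishes on $Y\cap U$. It comes with homomorphisms $B\to A_x$ for $x\in Y\cap U$. It is \emph{exact} at~$x$ if $\mathfrak b\Form_x=J_x$.

\begin{lemma}\label{lem:models}
There is a partition of~$Y$ into semialgebraic sets $S_1,\dots,S_r$ such that each $Y_i=S_1\cup\dots\cup S_i$ is closed, together with Nash models $(U_i,P_i,B_i)$ that satisfy $U_i\cap Y_i=S_i$ and are exact at all points of~$S_i$. We may take any given point as~$S_1$.
\end{lemma}

\begin{proof}
Write $Y$ as a finite union of connected Nash submanifolds. For each of them, normalise its Zariski closure, lift the dense subset over which the normalisation is an isomorphism, and take the closure of the lift. This gives a finite $\R[x_1,\dots,x_n]$-algebra~$C$, which is a product of normal domains, and a closed semialgebraic set~$Y'$ of real points of $\Spec C$. The set~$Y'$ has full local dimension everywhere and maps properly onto~$Y$. If $z\in Y'$ lies over~$x$, then $J_x$ maps to zero in~$\hat C_z$ by Lemma~\ref{lem:arcs}.

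We identify semialgebraic sets with constructible subsets of the real spectrum. Let $\xi$ be a point of the real spectrum in~$Y$. The stalk of the Nash functions at~$\xi$ is the real strict henselisation of the polynomial ring \cite[\S8.8]{BCR}. So it is henselian, and it is the filtered colimit of the algebras~$P$ in charts around~$\xi$. Over this stalk, $C$ splits into local factors, one for each point of the fibre. Hence in some chart around~$\xi$ we have a splitting $C\otimes_{\R[x]}P=C'\times C''$, where the fibre of~$C'$ at~$\xi$ consists exactly of the points in~$Y'$.

The points of~$Y'$ over~$U$ that belong to~$C''$ have a closed semialgebraic image in~$U$, and it does not contain~$\xi$. Remove this image from~$U$. Then $\mathfrak b=\ker(P\to C')$ vanishes on $Y\cap U$, so we have a Nash model. Let $S$ be the set of $x\in Y\cap U$ for which all complex points in the fibre of~$C'$ belong to~$Y'$. This set is semialgebraic and contains~$\xi$. For $x\in S$, flatness gives an embedding
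\[
\Form_x/\mathfrak b\Form_x\subseteq\Form_x\otimes_PC'=\prod_z\hat C_z,
\]
where $z$ runs through points of~$Y'$ over~$x$. Since $J_x$ maps to zero, the model is exact at~$x$.

The real spectrum is compact in the constructible topology, so finitely many such sets~$S$ cover~$Y$. Choose a stratification compatible with them and with the given point, order its strata by dimension, and remove $Y_{i-1}$ from~$U_i$.
\end{proof}

\subsection{The computation}

For a finitely generated algebra~$B$, we write $\HH_k(B)$ for its algebraic Hochschild homology. This is a finitely generated $B$-module.

\begin{proposition}\label{pro:stratum}
Let $(U,P)$ be a chart, let $S$ be semialgebraic and closed in~$U$, and let $B$ be a quotient algebra of~$P$. Then $M=\Sch(S)\otimes_PB$ is an H-unital nuclear Fr\'echet algebra, and
\[
\HH_k(M)\cong\Sch(S)\otimes_P\HH_k(B).
\]
This isomorphism is compatible with restriction to closed semialgebraic subsets of~$S$. If $S$ is a point, then it is induced by the homomorphism $B\to M$.
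\end{proposition}

\begin{proof}
By Lemma~\ref{lem:Malgrange}, $M$ embeds continuously into $\prod_{x\in S}\Form_x\otimes_PB$. So it is a Hausdorff quotient of $\Sch(S)$. Let $z\in M^{\hot k}$ be a $b'$-cycle. By \eqref{eq:series} and Lemma~\ref{lem:factor}, $z=tz'$ for some $t\in\Sch(S)$ that is positive on~$S$ and acts on the first factor. This action is injective and commutes with~$b'$. Hence $z'$ is a cycle and $z=b'(t\otimes z')$. Thus $M$ is H-unital.

Choose a Tate resolution $P\otimes\Lambda\to B$, with $\Lambda$ as in Lemma~\ref{lem:HKR}. Its K\"ahler forms $P\otimes\Lambda\otimes\Omega$, with the induced internal differential, have homology $\HH_*(B)$ by the algebraic version of that lemma. By flatness, the dg algebra $D=\Sch(S)\otimes_P(P\otimes\Lambda)$ is quasi-isomorphic to~$M$. So we have chain maps
\[
\Ch(M)\xleftarrow{\ \simeq\ }\Ch(D)\xrightarrow{\ \pi\ }\Sch(S)\otimes_P(P\otimes\Lambda\otimes\Omega).
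\]
To show that $\pi$ is a quasi-isomorphism, we may forget the internal differentials. Then $D$ is a closed ideal in $E'\otimes\Lambda$ with $E'=\Whit\bigl((\R^n\setminus U)\cup S\bigr)$, and it is H-unital by the argument above. By \cite[Corollary 3.5]{Meyer}, applied in the category of graded Fr\'echet spaces, $\Ch(D)\to\Ch(E'\otimes\Lambda,D)$ is a quasi-isomorphism. Now Lemma~\ref{lem:HKR} applies.

By flatness, the target of~$\pi$ has homology $\Sch(S)\otimes_P\HH_*(B)$. All maps used are natural in~$S$. For $S=\{x\}$, they are compatible with $P\otimes\Lambda\to\Form_x\otimes\Lambda$.
\end{proof}

Given a Nash model, $\sigma\in\HH_k(B)$ and $f\in\Flat(\R^n\setminus U)$, we define a family $f\sigma\in\prod_{x\in Y}\HH_k(A_x)$. At $x\in U$, it is the image of~$\sigma$ times the Taylor series of~$f$. At all other points it is zero.

\begin{theorem}\label{the:semialgebraic}
Let $Y\subseteq\R^n$ be closed and semialgebraic, and let $A=\Cinf(Y)$.
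\begin{enumerate}[label=\textup{(\alph*)}]
\item For any partition as in Lemma~\textup{\ref{lem:models}} and all~$k$, the space $\HH_k(A)$ has a finite filtration with subquotients $\Sch(S_i)\otimes_{P_i}\HH_k(B_i)$.
\item The Taylor map $\HH_k(A)\to\prod_{x\in Y}\HH_k(A_x)$ is injective, and each of its components is surjective. Its image consists of the finite sums of families~$f\sigma$.
\item $\HH_k(A)$ is a Fr\'echet space, and the continuous Hochschild cohomology $\HH^k(A)$ is its dual.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $A_i=R/(J+\Flat(Y_i))$, so that $A_0=0$ and $A_r=A$. The space $\Sch(S_i)=\Flat(Y_{i-1})/\Flat(Y_i)$ maps onto the kernel of $A_i\to A_{i-1}$. Since $\mathfrak b_i\cdot\Flat(\R^n\setminus U_i)\subseteq J$, this map factors through $M_i=\Sch(S_i)\otimes_{P_i}B_i$. The model is exact along~$S_i$, so $M_i$ embeds into $\prod_{x\in S_i}A_x$ by Lemma~\ref{lem:Malgrange}. Hence $M_i$ is the kernel. By induction, $A_i$ embeds into $\prod_{x\in Y_i}A_x$ and is therefore Hausdorff. We get extensions of nuclear Fr\'echet algebras
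\[
M_i\rightarrowtail A_i\twoheadrightarrow A_{i-1}
\]
with H-unital kernels, and hence long exact sequences.

By Proposition~\ref{pro:stratum} and Lemma~\ref{lem:Malgrange}, the map
\[
\HH_k(M_i)\cong\Sch(S_i)\otimes_{P_i}\HH_k(B_i)\to\prod_{x\in S_i}\Form_x\otimes_{P_i}\HH_k(B_i)\cong\prod_{x\in S_i}\HH_k(A_x)
\]
is injective. It factors through $\HH_k(A_i)$. So all connecting maps vanish, and we have short exact sequences
\[
\Sch(S_i)\otimes_{P_i}\HH_k(B_i)\rightarrowtail\HH_k(A_i)\twoheadrightarrow\HH_k(A_{i-1}).
\]
This proves~(a) and, by induction, the injectivity in~(b). Taking $S_1=\{x\}$ shows that $\HH_k(A)\to\HH_k(A_x)$ is surjective.

Any Nash model gives a homomorphism $\Sch(U)\otimes_PB\to A$. By Proposition~\ref{pro:stratum} with $S=U$, each family~$f\sigma$ therefore comes from $\HH_k(A)$. The classes obtained in this way from $(U_i,P_i,B_i)$ vanish in $\HH_k(A_{i-1})$. They exhaust the $i$th subquotient because $\Sch(U_i)\to\Sch(S_i)$ is surjective. This finishes the proof of~(b).

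The complex $\Ch(A_x)$ consists of products of copies of~$\R$, and continuous linear maps between such spaces have closed range. By~(b), the boundary map of $\Ch(A)$ has closed range as well. Now (c) follows from the Hahn--Banach Theorem.
\end{proof}

Example~\ref{exa:sequences} shows that (b) fails for general closed sets. In the semialgebraic case, it makes the criterion of Theorem~\ref{the:criterion} pointwise.

\begin{corollary}\label{cor:pointwise}
Let $Y$ be closed and semialgebraic. The ring~$A_x$ is singular if and only if some class in $\HH_{n+1}(A)$ or $\HH_{n+2}(A)$ has non-zero Taylor expansion at~$x$. The conditions of Theorem~\textup{\ref{the:criterion}} hold if and only if all $A_x$ are regular.
\end{corollary}

\begin{proof}
The ring~$A_x$ is itself a quotient of~$R$ by a closed ideal. By Theorem~\ref{the:criterion}, it is regular if and only if $\HH_{n+1}(A_x)=\HH_{n+2}(A_x)=0$. Now apply Theorem~\ref{the:semialgebraic}(b).
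\end{proof}

\section{Application to orbit spaces}

A single Nash model often suffices.

\begin{proposition}\label{pro:normal}
Let $B=\R[x_1,\dots,x_n]/\mathfrak b$ be a normal domain. Let $Y$ be a closed semialgebraic set of real zeros of~$\mathfrak b$ that has local dimension $\dim B$ at each of its points. Then
\[
\HH_k\bigl(\Cinf(Y)\bigr)\cong\Cinf(Y)\otimes_B\HH_k(B).
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:arcs}, the Nash model with $U=\R^n$ and $P=\R[x_1,\dots,x_n]$ is exact at all points of~$Y$. So we may take $r=1$ and $S_1=Y$ in Theorem~\ref{the:semialgebraic}. We get $\Cinf(Y)=\Whit(Y)\otimes_PB$ and $\HH_k\bigl(\Cinf(Y)\bigr)\cong\Whit(Y)\otimes_P\HH_k(B)$.
\end{proof}

\begin{theorem}
Let $V$ be a finite-dimensional real representation of a compact Lie group~$G$. Then
\[
\HH_k\bigl(\Cinf(V)^G\bigr)\cong\Cinf(V)^G\otimes_{\R[V]^G}\HH_k\bigl(\R[V]^G\bigr)
\]
for all~$k$. These groups vanish in one even and one odd degree if and only if $\R[V]^G$ is a polynomial ring.
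\end{theorem}

\begin{proof}
The ring $B=\R[V]^G$ is a finitely generated normal domain. Homogeneous generators define a proper map $V\to\R^n$ with closed semialgebraic image~$Y$. By Schwarz's theorem~\cite{Schwarz}, $\Cinf(V)^G\cong\Cinf(Y)$. The image of any non-empty open subset of~$V$ is Zariski dense in $\Spec B$. So $Y$ has local dimension $\dim B$ everywhere, and Proposition~\ref{pro:normal} applies.

The rings~$A_x$ are completions of~$B$. A positively graded algebra is regular at the origin if and only if it is a polynomial ring. So the last assertion follows from Corollary~\ref{cor:pointwise}.
\end{proof}

\section{Conclusion and outlook}

Connes' theorem holds for a differentiable algebra exactly when its Jacobian ideals are idempotent. Otherwise, Hochschild homology is non-zero in all even or in all odd degrees. For semialgebraic sets, the additional classes come from singular completed local rings, and excision reduces their computation to commutative algebra. For general closed sets, they may also come from parts of the set that approach each other too quickly.

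We have not computed the Hochschild homology in this last situation beyond showing that it does not vanish. Theorem~\ref{the:semialgebraic} may extend to semicoherent subanalytic sets, but our proof of Lemma~\ref{lem:models} uses Nash functions and does not cover them.

\end{document}
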